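\documentclass[12pt]{article}

\usepackage{amsmath,amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\enpf}{\hfill $\Box$ \vspace{.2in} }

\begin{document}

\title{The Energy Spectrum of Relative Equilibria \\ of $n$ Identical Point Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The relative equilibrium of highest energy is determined for any number $n$ of identical point vortices in the plane. We prove that, at fixed angular impulse, the collinear configuration given by the zeros of the $n$th Hermite polynomial has strictly larger energy than every other relative equilibrium. The proof rests on a sharp inequality between the discriminant of an arbitrary planar configuration and the speeds of its vortices. This locates the last bifurcation of the energy surfaces. We also show that the normalized energies of the relative equilibria lie in $[0,\ln 2]$ and fill this interval as $n \to \infty$. The highest relative equilibrium remains collinear for nearly equal circulations, and an explicit bound is obtained for arbitrary positive circulations.
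\end{abstract}

\section{Introduction}

A configuration of point vortices that rotates without changing its shape is called a {\em relative equilibrium}, or {\em vortex crystal}~\cite{crystals}. The case of identical vortices has received the most attention, in part because it models the patterns formed in a rotating superfluid~\cite{CZ}. Many solutions are known, including lines, polygons, nested rings, and configurations with no symmetry at all~\cite{AV}. They are the critical points of the Hamiltonian $H$ on a level surface of the angular impulse $I$. Their energies are therefore the only values at which the topology of the energy surfaces can change.

The lowest of these values is the minimum of $H$, and it can be studied with the tools of potential theory~\cite{ST}. The highest is harder to approach. The function $H$ is unbounded above and has no local maxima, so the highest relative equilibrium is a saddle, and it must be compared with all of the other saddles. A highest value does exist for positive circulations, because relative equilibria stay away from collisions (see Roberts~\cite{roberts} and Wang~\cite{wang}). These compactness arguments do not identify it. For identical vortices, Aref calculated the energies of the standard explicit families~\cite{aref-energy}. Complete lists of solutions are available for $n=4$~\cite{albouy, kim} and, by computer algebra, for $n \leq 7$~\cite{FS}. The recent finiteness theorem for generic circulations~\cite{xue} does not cover equal ones. To our knowledge, the highest relative equilibrium had not been determined for any $n \geq 8$.

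In this paper we determine it for every $n$. Put $L = n(n-1)/2$, and scale each relative equilibrium so that $I = L$. We prove that
\begin{equation}
\prod_{j<k} |z_j - z_k|^2 \; \geq \; 2^{-L} \prod_{k=1}^n k^k ,
\label{eq:intro}
\end{equation}
with equality only when the vortices lie on a line, at the zeros of the Hermite polynomial of degree~$n$. Since the left-hand side is $e^{-2H}$, this configuration is the unique relative equilibrium of highest energy. We then describe the whole range of energies. After a natural normalization they lie in $[0, \ln 2]$, and every point of this interval is within $12 (\ln n)/n$ of one of them.

Inequality~(\ref{eq:intro}) is a consequence of a sharp estimate that holds for all configurations, in equilibrium or not. The estimate comes from computing the norm of one matrix in two different bases. In the standard basis the norm is controlled by the speeds of the vortices, through an identity of Melnikov for the curvature of triples of points~\cite{melnikov}. In a basis of orthogonal polynomials the matrix is triangular, and the entries next to its diagonal determine the discriminant. Matrices of this type, and their action on polynomials, are familiar from the work of Calogero and his collaborators~\cite{ABCOP, calogero}. For points on a line, our estimate follows from convexity. It also follows from the finite free entropy power inequality of Garza-Vargas, Srivastava, and Stier~\cite{GSS}, by differentiating along the heat flow. Both of these arguments require real roots. What is new here is that the same constant is valid for complex roots.

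The next section fixes the normalization and recalls the collinear solutions. The sharp inequality and the main theorem are proved in Section~3. In Section~4 we draw the consequences for the energy surfaces and show that the energies fill out an interval. Section~5 concerns unequal positive circulations. There we show that the highest relative equilibrium is collinear when the circulations are nearly equal. For arbitrary positive circulations we obtain this conclusion only up to an explicit error in the energy.

\section{Relative Equilibria}

Let $z_1, \ldots, z_n \in \mathbb{C}$ be the positions of $n \geq 3$ vortices with circulations $\Gamma_j > 0$. Write $r_{jk} = |z_j - z_k|$, and let $\Delta \subset \mathbb{C}^n$ be the set where some $r_{jk}$ vanishes. Away from $\Delta$, the Hamiltonian and the equations of motion are
$$
H(z) \; = \; - \sum_{j<k} \Gamma_j \Gamma_k \ln r_{jk}, \qquad
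\dot z_j \; = \; i \, \overline{F_j}, \quad \mbox{where } \; F_j \; = \; \sum_{k \neq j} \frac{\Gamma_k}{z_j - z_k} \, .
$$
The center of vorticity $c = \sum_j \Gamma_j z_j / \sum_j \Gamma_j$ and the angular impulse $I = \sum_j \Gamma_j |z_j - c|^2$ are conserved. Pairing the terms $(j,k)$ and $(k,j)$ gives
\begin{equation}
\sum_j \Gamma_j F_j \; = \; 0, \qquad \sum_j \Gamma_j (z_j - c) F_j \; = \; L, \quad \mbox{where } \; L \; = \; \sum_{j<k} \Gamma_j \Gamma_k .
\label{eq:virial}
\end{equation}

\subsection{Normalization and critical points}

\begin{define}
A configuration $z \notin \Delta$ is a {\em relative equilibrium} if there is a real number $\omega$ such that $\overline{F_j} = \omega (z_j - c)$ for all $j$. It is {\em normalized} if $c = 0$ and $I = L$.
\end{define}

By~(\ref{eq:virial}) we have $\omega I = L$. Any relative equilibrium can be normalized by a translation and a scaling, and it then satisfies
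\begin{equation}
\overline{F_j} \; = \; z_j, \qquad 1 \leq j \leq n .
\label{eq:RE}
\end{equation}
Conversely,~(\ref{eq:virial}) shows that each solution of~(\ref{eq:RE}) has $c=0$ and $I = L$. Thus the normalized relative equilibria are the critical points of
$$
G(z) \; = \; \sum_j \Gamma_j |z_j|^2 + 2H(z)
$$
on $\mathbb{C}^n - \Delta$. Note that $G \to \infty$ as $z$ tends to $\Delta$ or to infinity.

Up to rotation, they are also the critical points of $H$ on the reduced space
$$
{\cal M} \; = \; \{ z \in \mathbb{C}^n - \Delta : \; c = 0, \; I = L \} / {\bf S}^1 .
$$
This is a manifold of dimension $2n-4$ on which $H = (G - L)/2$ is proper and bounded below.

It will be useful to write~(\ref{eq:RE}) as an eigenvalue equation. Define the real matrix $A_z$ by
$$
(A_z f)_j \; = \; \sum_{k \neq j} \Gamma_k \, \frac{f_j - f_k}{r_{jk}^2} \, .
$$
Then~(\ref{eq:RE}) says that $A_z z = z$.

\subsection{The Hermite configuration}

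For each ordering $\sigma$ of the vortices along the real axis, $G$ is strictly convex on the corresponding chamber of $\mathbb{R}^n$. It therefore has exactly one critical point $h^\sigma$ there, and $h^\sigma$ solves~(\ref{eq:RE}). Opposite orderings differ by a half turn, so there are $n!/2$ collinear relative equilibria in ${\cal M}$.

From now until Section~5 we take $\Gamma_j = 1$ for all $j$, so that $L = n(n-1)/2$. We write $\| \cdot \|$ for the standard norm on $\mathbb{C}^n$, and set
$$
D(z) \; = \; \prod_{j<k} r_{jk}^2 \; = \; e^{-2H(z)}, \qquad \Pi_n \; = \; \prod_{k=1}^n k^k .
$$
Let $h_1 < \cdots < h_n$ be the zeros of the Hermite polynomial of degree $n$, which solves $y'' - 2xy' + 2ny = 0$. As Stieltjes observed, evaluating this equation at the zeros shows that $h = (h_1, \ldots, h_n)$ solves~(\ref{eq:RE}). We call $h$, together with its rotations and relabelings, the {\em Hermite configuration}. It is the only normalized collinear relative equilibrium. The classical formula for the discriminant of a Hermite polynomial~\cite[Section~6.71]{szego} reads
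\begin{equation}
D(h) \; = \; 2^{-L} \, \Pi_n .
\label{eq:DiscH}
\end{equation}
We denote its energy by
$$
H_n^* \; = \; H(h) \; = \; \frac{L}{2} \ln 2 - \frac{1}{2} \ln \Pi_n .
$$

The following facts are known~\cite{ABCOP, aref-row, palmore}. We include the short proof.

\begin{lemma}
The eigenvalues of $A_h$ are $0, 1, \ldots, n-1$. The Hermite configuration is a nondegenerate critical point of $H|_{\cal M}$ with Morse index $n-2$.
\label{lemma:Hermite}
\end{lemma}

\pf
For $0 \leq d \leq n-1$, Taylor's formula gives
$$
x^d - y^d \; = \; d \, x^{d-1}(x-y) - (x-y)^2 g(x,y),
$$
where $g$ is a polynomial of degree at most $d-2$ (and $g = 0$ if $d \leq 1$). Applying $A_h$ to the vector $f_j = h_j^d$ and using~(\ref{eq:RE}), we find
$$
(A_h f)_j \; = \; d \, h_j^d + g(h_j, h_j) - \sum_{k=1}^n g(h_j, h_k) .
$$
The last two terms form a polynomial in $h_j$ of degree less than $d$. Hence $A_h$ is triangular in the basis of monomials, with diagonal $0, 1, \ldots, n-1$.

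For $\xi, \eta \in \mathbb{R}^n$, one half of the second derivative of $G$ at $h$ in the direction $\xi + i \eta$ equals
$$
\|\xi\|^2 + \xi^T A_h \, \xi + \|\eta\|^2 - \eta^T A_h \, \eta .
$$
The tangent space of ${\cal M}$ is obtained by requiring $\xi$ and $\eta$ to be orthogonal to $(1, \ldots, 1)$ and to~$h$. These two vectors are the eigenvectors of the symmetric matrix $A_h$ for the eigenvalues $0$ and~$1$. The Hessian of $H|_{\cal M}$ thus has the eigenvalues $1 \pm d$ for $2 \leq d \leq n-1$.
\enpf

\section{The Highest Critical Value}

In this section $z$ is any configuration of $n$ distinct points, unless stated otherwise. We compare $D(z)$ with $\|F\|^2 = \sum_j |F_j|^2$, the sum of the squared speeds of the vortices. The link between them is the $n \times n$ matrix $Y$ defined by
\begin{equation}
(Y f)_j \; = \; \sum_{k \neq j} \frac{f_j - f_k}{z_j - z_k} \, .
\label{eq:Y}
\end{equation}
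Its Frobenius norm $\|Y\|$ satisfies $\|Y\|^2 = \sum_k \|Y e_k\|^2$ for every orthonormal basis $\{e_k\}$ of $\mathbb{C}^n$. We evaluate this sum for two choices of basis.

\subsection{Speeds and curvature}

Let $R_{jkl}$ be the radius of the circle through $z_j, z_k$, and $z_l$, with $R_{jkl} = \infty$ if these points are collinear. Define
$$
{\cal K}(z) \; = \; \sum_{j<k<l} \frac{1}{R_{jkl}^2} \, .
$$
This quantity is nonnegative, and it vanishes exactly when $z$ is collinear. The first formula below is Melnikov's identity~\cite{melnikov}. We state it with weights because it will be needed in that form in Section~5.

\begin{lemma}
For any positive circulations,
\begin{equation}
\sum_j \Gamma_j |F_j|^2 \; = \; \sum_{j<k} \frac{\Gamma_j \Gamma_k (\Gamma_j + \Gamma_k)}{r_{jk}^2} + \sum_{j<k<l} \frac{\Gamma_j \Gamma_k \Gamma_l}{R_{jkl}^2} \, .
\label{eq:Melnikov}
\end{equation}
When all circulations equal one, it follows that $\|Y\|^2 = 2 \|F\|^2 - {\cal K}$.
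\label{lemma:curv}
\end{lemma}

\pf
Expand each $|F_j|^2$. The diagonal terms give the first sum in~(\ref{eq:Melnikov}). The remaining terms can be grouped by triangles. A triangle with sides $a_1, a_2, a_3$ and opposite angles $\alpha_1, \alpha_2, \alpha_3$ contributes the product of its three circulations times
$$
\frac{2 \cos \alpha_1}{a_2 a_3} + \frac{2 \cos \alpha_2}{a_1 a_3} + \frac{2 \cos \alpha_3}{a_1 a_2}
\; = \; \frac{2 (a_1 \cos \alpha_1 + a_2 \cos \alpha_2 + a_3 \cos \alpha_3)}{a_1 a_2 a_3} \, .
$$
If the triangle is flat, the numerator is zero. Otherwise $a_s = 2R \sin \alpha_s$, where $R$ is the circumradius, and the numerator equals
$$
2R \, (\sin 2\alpha_1 + \sin 2\alpha_2 + \sin 2\alpha_3) \; = \; 8R \sin \alpha_1 \sin \alpha_2 \sin \alpha_3 \; = \; \frac{a_1 a_2 a_3}{R^2} \, .
$$
This proves~(\ref{eq:Melnikov}).

For unit circulations,~(\ref{eq:Melnikov}) says that $\sum_{j \neq k} r_{jk}^{-2} = \|F\|^2 - {\cal K}$. The diagonal entries of $Y$ are the $F_j$, and the off-diagonal entries are $-1/(z_j - z_k)$. Hence
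$\|Y\|^2 = \|F\|^2 + \sum_{j \neq k} r_{jk}^{-2} = 2\|F\|^2 - {\cal K}$.
\enpf

\subsection{Orthogonal polynomials}

Identify a polynomial $p$ of degree less than $n$ with the vector $(p(z_1), \ldots, p(z_n))$. Applying the Gram--Schmidt process to $1, x, \ldots, x^{n-1}$ produces monic polynomials $q_0, \ldots, q_{n-1}$, with $\deg q_k = k$, that are orthogonal for the Hermitian product on $\mathbb{C}^n$. Put
$$
\beta_k \; = \; \frac{\|q_k\|^2}{\|q_{k-1}\|^2}, \qquad 1 \leq k \leq n-1 .
$$
Since $q_0 = 1$ and $q_1 = x - c$, we have $\|q_0\|^2 = n$ and $\beta_1 = I/n$.

\begin{lemma}
The numbers $\beta_k$ satisfy
$$
D(z) \; = \; n^n \prod_{k=1}^{n-1} \beta_k^{\, n-k} \qquad \mbox{and} \qquad \|Y\|^2 \; \geq \; \sum_{k=1}^{n-1} \frac{(n-k)^2}{\beta_k} \, .
$$
\label{lemma:OP}
\end{lemma}

\pf
The number $D(z)$ is the squared modulus of the Vandermonde determinant. Replacing the monomials by the $q_k$ does not change this determinant and makes its columns orthogonal. Thus $D(z) = \prod_{k=0}^{n-1} \|q_k\|^2$, and the first formula follows from $\|q_k\|^2 = n \beta_1 \cdots \beta_k$.

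Let $s_b = \sum_l z_l^b$, so that $s_0 = n$. For $1 \leq k \leq n-1$, definition~(\ref{eq:Y}) gives
$$
(Y x^k)_j \; = \; \sum_{l \neq j} \, \sum_{b=0}^{k-1} z_j^{k-1-b} z_l^b
\; = \; \sum_{b=0}^{k-1} z_j^{k-1-b} (s_b - z_j^b)
\; = \; (n-k) z_j^{k-1} + \sum_{b=1}^{k-1} s_b \, z_j^{k-1-b} .
$$
Also, $Y$ annihilates constants. Therefore $Y q_k$ is a polynomial of degree $k-1$ with leading coefficient $n-k$. It equals $(n-k) q_{k-1}$ plus a combination of $q_0, \ldots, q_{k-2}$, and orthogonality gives
$$
\|Y q_k\|^2 \; \geq \; (n-k)^2 \, \|q_{k-1}\|^2 .
$$
Dividing by $\|q_k\|^2$ and summing over $k$ proves the second formula.
\enpf

\subsection{The sharp inequality}

The two evaluations of $\|Y\|$ can now be combined.

\begin{theorem}
Every configuration of $n$ distinct points in the plane satisfies
\begin{equation}
2 \|F\|^2 \; \geq \; L \left( \frac{\Pi_n}{D(z)} \right)^{1/L} + \; {\cal K}(z) .
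\label{eq:sharp}
\end{equation}
In particular, $2\|F\|^2 \geq L (\Pi_n / D)^{1/L}$. Equality holds in this last inequality if and only if $z$ is a translated and scaled copy of the Hermite configuration.
\label{thm:sharp}
\end{theorem}

\pf
The weights $(n-k)/L$, for $1 \leq k \leq n-1$, sum to one. By Lemmas \ref{lemma:curv} and~\ref{lemma:OP} and the inequality between arithmetic and geometric means,
\begin{equation}
\frac{2\|F\|^2 - {\cal K}}{L} \; \geq \; \sum_{k=1}^{n-1} \frac{n-k}{L} \cdot \frac{n-k}{\beta_k}
\; \geq \; \prod_{k=1}^{n-1} \left( \frac{n-k}{\beta_k} \right)^{(n-k)/L}
\; = \; \left( \frac{\Pi_n}{D} \right)^{1/L} .
\label{eq:chain}
\end{equation}
This is~(\ref{eq:sharp}).

Suppose that $2\|F\|^2 = L (\Pi_n/D)^{1/L}$. Then ${\cal K} = 0$, so $z$ is collinear, and both inequalities in~(\ref{eq:chain}) are equalities. The second of these forces all of the ratios $(n-k)/\beta_k$ to equal $(n-1)/\beta_1 = 2L/I$. The first then gives $\|F\|^2 I = L^2$. By~(\ref{eq:virial}), this is the case of equality in the Cauchy--Schwarz inequality for $\sum_j (z_j - c) F_j$. Hence $\overline{F_j} = (L/I)(z_j - c)$ for all $j$. Thus $z$ is a collinear relative equilibrium, and after normalization it is the Hermite configuration.

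Conversely, at $h$ we have $\|F\|^2 = \|h\|^2 = L$, so equality holds by~(\ref{eq:DiscH}). The product $\|F\|^2 D^{1/L}$ is unchanged by translation, rotation, scaling, and relabeling.
\enpf

Our main result is the special case in which $z$ is a relative equilibrium.

\begin{theorem}
Every normalized relative equilibrium $z$ of $n$ identical vortices satisfies
\begin{equation}
H(z) \; \leq \; H_n^* + \frac{L}{2} \ln \left( 1 - \frac{{\cal K}(z)}{2L} \right) .
\label{eq:main}
\end{equation}
Consequently, $H(z) < H_n^*$ unless $z$ is the Hermite configuration.
\label{thm:main}
\end{theorem}

\pf
By~(\ref{eq:RE}) we have $\|F\|^2 = \|z\|^2 = L$. Inequality~(\ref{eq:sharp}) becomes $\Pi_n / D \leq (2 - {\cal K}/L)^L$, and taking logarithms gives~(\ref{eq:main}). If $z$ is not the Hermite configuration, then it is not collinear, and so ${\cal K}(z) > 0$.
\enpf

\begin{remark}
\begin{enumerate}
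\item Neither theorem assumes that the relative equilibria are nondegenerate, isolated, or finite in number.

\item If $P$ is the monic polynomial with roots $z_j$, then $2F_j = P''(z_j)/P'(z_j)$. Theorem~\ref{thm:sharp} therefore states that
$$
|\mbox{Disc} \, P|^{1/L} \, \sum_{j=1}^n \left| \frac{P''(z_j)}{P'(z_j)} \right|^2 \; \geq \; 2L \, \Pi_n^{1/L}
$$
for every monic polynomial of degree $n$ with simple complex roots. For real roots, the two factors on the left are, up to normalization, the entropy power and the Fisher information of~\cite{GSS}.

\item For $n = 4$ we have $L = 6$ and $\Pi_4 = 27648$. The square has $D = 2916$ and ${\cal K} = 8/3$, while the centered equilateral triangle has $D = 1728$ and ${\cal K} = 2$. The lower bounds for $D$ given by~(\ref{eq:main}) are approximately $1951$ and $1290$, respectively. The Hermite configuration has $D = 432$.
\end{enumerate}
\end{remark}

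\section{The Range of the Energy}

Having found the top of the energy spectrum, we turn to what happens above and below it. The circulations are still assumed to equal one.

\subsection{Above the highest critical value}

Theorem~\ref{thm:sharp} gives a quantitative form of the fact that no motion with energy greater than $H_n^*$ is rigid.

\begin{cor}
Any solution of the $n$-vortex problem with $c = 0$, $I = L$, and energy $H$ satisfies, at all times,
$$
\sum_j | \dot z_j - i z_j |^2 \; \geq \; L \left( e^{2(H - H_n^*)/L} - 1 \right) .
$$
\end{cor}

\pf
By~(\ref{eq:virial}), the left-hand side equals $\| \overline{F} - z \|^2 = \|F\|^2 - L$. Theorem~\ref{thm:sharp} gives $\|F\|^2 \geq L e^{2(H - H_n^*)/L}$.
\enpf

Let ${\cal M}^a$ denote the part of ${\cal M}$ where $H \leq a$, and let $\chi$ denote the Euler characteristic. The next result shows that the last change in the topology of these sets occurs at $a = H_n^*$.

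\begin{theorem}
For $a > H_n^*$, the reduced energy surfaces $\{H = a\} \subset {\cal M}$ are smooth, compact, and diffeomorphic to one another, and ${\cal M}^a$ is a deformation retract of ${\cal M}$. For all sufficiently small $\varepsilon > 0$,
$$
\chi \left( {\cal M}^{H_n^* + \varepsilon} \right) - \chi \left( {\cal M}^{H_n^* - \varepsilon} \right) \; = \; (-1)^n \, \frac{n!}{2} \, .
$$
\end{theorem}

\pf
The function $H$ is proper on ${\cal M}$ and, by Theorem~\ref{thm:main}, has no critical value above $H_n^*$. The first assertion follows by flowing along its gradient~\cite[Section~3]{milnor}.

The critical set lies in ${\cal M}^{H_n^*}$ and is therefore compact. On the level $H_n^*$ it consists of the $n!/2$ labelings of the Hermite configuration, which are isolated by Lemma~\ref{lemma:Hermite}. It follows that no other critical values accumulate at $H_n^*$. Each of these $n!/2$ points is nondegenerate with index $n-2$. Crossing the level $H_n^*$ thus attaches $n!/2$ cells of dimension $n-2$.
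\enpf

\subsection{Below the highest critical value}

To compare different values of $n$, define the {\em normalized energy} of a configuration with $c = 0$ and $I = L$ by
$$
E(z) \; = \; \frac{1}{L} \ln \frac{\Pi_n}{D(z)} \; = \; \ln 2 + \frac{2 (H(z) - H_n^*)}{L} \, .
$$
Let ${\cal E}_n$ be the set of values of $E$ at the normalized relative equilibria. We will produce intermediate energies by minimizing among configurations with a mirror symmetry and a prescribed number of vortices on the axis. The use of such minimizers to construct solutions is standard~\cite{palais, montaldi}.

\begin{theorem}
The set ${\cal E}_n$ is contained in $[0, \ln 2]$ and contains $\ln 2$. Every point of $[0, \ln 2]$ lies within $12 (\ln n)/n$ of ${\cal E}_n$. In particular, ${\cal E}_n$ converges to $[0, \ln 2]$ in the Hausdorff metric as $n \to \infty$.
\label{thm:fill}
\end{theorem}

\pf
The upper bound is Theorem~\ref{thm:main}. For the lower bound, apply Hadamard's inequality to the matrix with entries $z_j^k e^{-|z_j|^2/2}$. Since $t^k e^{-t} \leq (k/e)^k$ for $t \geq 0$, we obtain
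$$
D(z) \, e^{-L} \; \leq \; \prod_{k=0}^{n-1} \, \sum_{j=1}^n |z_j|^{2k} e^{-|z_j|^2} \; \leq \; n^n \prod_{k=1}^{n-1} (k/e)^k \; = \; \Pi_n \, e^{-L} .
$$
Hence $E \geq 0$.

For $0 \leq m \leq n$ with $n - m$ even, let $\Sigma_m$ be the set of $z \notin \Delta$ whose first $m$ entries are real and whose other entries form consecutive conjugate pairs. The function $G = \|z\|^2 - \ln D$ attains a minimum $g_m$ on $\Sigma_m$. This set is the fixed set of a real-linear isometry that preserves~$G$, so the gradient of $G$ is tangent to it. Any minimizer is therefore a critical point of $G$, that is, a normalized relative equilibrium. Its normalized energy is
$$
E_m \; = \; \frac{g_m - L + \ln \Pi_n}{L} \, .
$$
We have $E_n = \ln 2$. Let $m_0 \in \{0,1\}$ be the smallest value of $m$. It suffices to prove that
\begin{equation}
|E_m - E_{m-2}| \; \leq \; \frac{24 \ln n}{n} \quad (m \geq 2), \qquad \mbox{and} \qquad E_{m_0} \; \leq \; \frac{12 \ln n}{n} \, .
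\label{eq:steps}
\end{equation}

For the first estimate, start with a minimizer in $\Sigma_m$ and delete two real vortices, or start with a minimizer in $\Sigma_{m-2}$ and delete a conjugate pair. This removes $2n-3$ mutual distances, each satisfying $r_{jk}^2 \leq 2L \leq n^2$. The expression $\|z\|^2 - \ln D$ increases by at most $(2n-3) \ln (n^2)$.

We now insert two vortices of the other type. The $n$ open disks of radius $1/(2n)$ centered at $1/n, 2/n, \ldots, 1$ are disjoint, so at least two of them contain none of the remaining $n-2$ vortices. Their centers can serve as two new real vortices. Likewise, one of the disks of the same radius centered at $i/n, 2i/n, \ldots, i$ is empty, and by symmetry so is its mirror image. Their centers can serve as a new conjugate pair. In either case the new vortices have modulus at most~$1$, and the $2n-3$ new distances are at least $1/(2n)$. The insertion therefore increases $\|z\|^2 - \ln D$ by at most $2 + (2n-3) \ln (4n^2)$. After relabeling, we have passed from $\Sigma_m$ to $\Sigma_{m-2}$ or the reverse, so
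$$
|g_m - g_{m-2}| \; \leq \; 2 + (2n-3) \ln (4n^4) \; \leq \; 12 (n-1) \ln n .
$$
Dividing by $L$ gives the first estimate in~(\ref{eq:steps}).

For the second, choose $\lfloor n/2 \rfloor$ points independently and uniformly in the disk of radius $\sqrt{n}$ about the origin. Adjoin their conjugates, and also the origin if $n$ is odd. Almost surely the result lies in $\Sigma_{m_0}$. If $w$ and $w'$ are independent uniform points of the disk, integration in polar coordinates gives
$$
\mathbb{E} \, |w|^2 = \frac{n}{2}, \qquad
\mathbb{E} \ln |w - w'|^2 = \ln n - \frac{1}{2}, \qquad
\mathbb{E} \ln |w - \overline{w}|^2 = \mathbb{E} \ln |w|^2 = \ln n - 1 .
$$
For even $n$, the expected value of $\|z\|^2$ is $L + n/2$, and $n/2$ pairs of vortices are conjugate. For odd $n$, it is $L$, and $3(n-1)/2$ pairs are conjugate or include the origin. All other pairs are independent. In both cases,
$$
g_{m_0} \; \leq \; \mathbb{E} \, G \; \leq \; L - L \left( \ln n - \frac{1}{2} \right) + \frac{3n}{4} \, .
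$$
On the other hand,
$$
\ln \Pi_n \; \leq \; \int_1^n t \ln t \, dt + n \ln n \; \leq \; L \left( \ln n - \frac{1}{2} \right) + \frac{3}{2} \, n \ln n .
$$
Thus $L E_{m_0} \leq \frac{3}{2} n \ln n + \frac{3}{4} n \leq 3 n \ln n$, which implies the second estimate in~(\ref{eq:steps}).
\enpf

\begin{remark}
\begin{enumerate}
\item The asymptotics of the minimum of ${\cal E}_n$ are classical~\cite{ST}. The new parts of Theorem~\ref{thm:fill} are the upper endpoint and the absence of gaps in the limit. For comparison, the normalized energy of the regular $n$-gon tends to $\ln 2 - 1/2$.

\item Roberts proved that, for positive circulations, the Morse index of a relative equilibrium equals the number of pairs of nonzero real eigenvalues of its linearization, and that the index is at most $n-2$~\cite{roberts}. By Lemma~\ref{lemma:Hermite}, the relative equilibrium of highest energy thus has as many unstable directions as possible.
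\end{enumerate}
\end{remark}

\section{Unequal Circulations}

We return to arbitrary positive circulations. The $n!/2$ collinear relative equilibria may now have different energies. Let
$$
H_{\rm col} \; = \; \max_\sigma H(h^\sigma)
$$
be the largest of them. It can be computed by solving a finite number of convex minimization problems. Lemma~\ref{lemma:OP} is no longer available, because the weighted version of $Y$ need not lower the degree of a polynomial. Nevertheless, the conclusion of Theorem~\ref{thm:main} is stable under small changes in the circulations.

\begin{theorem}
For each $n$ there is a $\delta > 0$ with the following property. If $|\Gamma_j - 1| < \delta$ for all~$j$, then every normalized relative equilibrium that is not collinear has $H < H_{\rm col}$.
\label{thm:near}
\end{theorem}

\pf
Suppose not. Then there are circulations $\Gamma^{(\nu)} \to (1, \ldots, 1)$ and corresponding normalized, noncollinear relative equilibria $z^{(\nu)}$ whose energies are at least $H_{\rm col}(\Gamma^{(\nu)})$.

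At any normalized relative equilibrium, the left-hand side of~(\ref{eq:Melnikov}) equals $I = L$. The mutual distances are therefore bounded below uniformly in $\nu$, and the positions are bounded since $I = L$. After passing to a subsequence, $z^{(\nu)}$ converges to a normalized relative equilibrium $z$ of identical vortices. The same bounds apply to the collinear solutions, whose limits can only be the Hermite configuration. Thus $H_{\rm col}(\Gamma^{(\nu)}) \to H_n^*$, and $H(z) \geq H_n^*$. By Theorem~\ref{thm:main}, $z$ is the Hermite configuration.

Since $z^{(\nu)}$ is not collinear, its real and imaginary parts are linearly independent. Both are eigenvectors of the real matrix $A_{z^{(\nu)}}$ with eigenvalue~$1$. Hence $1$ is a multiple root of the characteristic polynomial for each $\nu$, and the same is true in the limit. This contradicts Lemma~\ref{lemma:Hermite}.
\enpf

For general circulations we compare a relative equilibrium with the collinear solutions that are ordered like its projections.

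\begin{theorem}
For any positive circulations, every normalized relative equilibrium satisfies
$$
H(z) \; \leq \; H_{\rm col} + \frac{L}{2} \ln 2 .
$$
\label{thm:general}
\end{theorem}

\pf
Write $z_j - z_k = r_{jk} e^{i \theta_{jk}}$. For all but finitely many $\theta \in [0, 2\pi)$, the numbers $y_j = \mbox{Re} \, (e^{-i\theta} z_j)$ are distinct. Let $x = h^\sigma$, where $\sigma$ is their ordering, and put $I_\theta = \sum_j \Gamma_j y_j^2$. Since $A_z z = z$ and $A_z$ is real, we have $A_z y = y$. Multiply the $j$th component of this equation by $\Gamma_j x_j$ and sum over~$j$. The differences $x_j - x_k$ and $y_j - y_k$ have the same sign, so
$$
\sum_{j<k} \Gamma_j \Gamma_k \, |\cos (\theta - \theta_{jk})| \, \frac{|x_j - x_k|}{r_{jk}} \; = \; \sum_j \Gamma_j x_j y_j \; \leq \; \sqrt{L I_\theta} \, .
$$
Divide by $L$ and apply Jensen's inequality with the weights $\Gamma_j \Gamma_k / L$. This yields
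$$
\sum_{j<k} \frac{\Gamma_j \Gamma_k}{L} \ln |\cos (\theta - \theta_{jk})| + \frac{H(z) - H(x)}{L} \; \leq \; \frac{1}{2} \ln \frac{I_\theta}{L} \, .
$$
We now use $H(x) \leq H_{\rm col}$ and average over $\theta$. The mean of $\ln |\cos \theta|$ is $-\ln 2$. The mean of $I_\theta$ is $L/2$, so the mean of the right-hand side is at most $-\frac{1}{2} \ln 2$. It follows that $(H(z) - H_{\rm col})/L \leq \frac{1}{2} \ln 2$.
\enpf

\section{Conclusion}

We have shown that the Hermite configuration has the highest energy among all relative equilibria of $n$ identical point vortices, for every~$n$. The comparison requires no knowledge of the other solutions, since it follows from an inequality valid on the whole configuration space. Above the energy of the Hermite configuration, the topology of the energy surfaces no longer changes. Below it, the normalized energies of relative equilibria become dense in an interval of length $\ln 2$.

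We have not proved that the highest relative equilibrium is collinear for all positive circulations. Theorem~\ref{thm:near} establishes this near equal circulations, and the general statement would amount to removing the term $(L/2) \ln 2$ from Theorem~\ref{thm:general}. The same question can be asked of the central configurations of the Newtonian $n$-body problem. In both settings the collinear solutions are no longer explicit, so a proof would probably need a substitute for the triangular matrix used here.

\end{document}
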